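\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathbb F}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\vac}{\vert 0\rangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Ohmic friction for impurity particles\\ in a dense three-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finitely many impurity particles in the three-dimensional ideal Fermi gas at zero temperature. The masses and the impurity--fermion potential are fixed, there is no small coupling constant, and the Fermi momentum $k_F$ tends to infinity after the large-volume limit. We prove that the particle--hole pairs behave as bosons, in norm and up to times that grow like a power of $k_F$. The dynamics of dressed impurities converges to a renormalized Caldeira--Leggett model with translation invariant coupling and an exactly Ohmic bath. For one impurity with product initial data we find the limit law of the position: the impurity receives a Gaussian kick of size $\sqrt{\ln k_F}$ and is then slowed down by linear friction with an explicit rate.
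\end{abstract}

\section{Introduction and Main Results}

A slow particle in a metal loses energy by creating particle--hole pairs, and the resulting force is proportional to its velocity \cite{FT}. In the physics literature one describes this by replacing the pairs with harmonic oscillators whose spectral density is linear in the frequency \cite{Guinea,HC}. This is the Ohmic bath of Caldeira and Leggett \cite{CL}, the standard model of quantum dissipation. Translation invariant oscillator models of friction have been studied mathematically \cite{BD,DFS}, with the oscillators as the starting point. Here we derive such a model from the Schr\"odinger equation of a Fermi gas.

The rigorous study of impurity dynamics at large Fermi momentum $k_F$ has mostly concerned regimes without dissipation. Jeblick, Mitrouskas, Petrat and Pickl \cite{JMPP} showed that a tracer particle in two dimensions moves freely at coupling $\lambda=1$, and they left three dimensions open. Mitrouskas and Pickl \cite{MP} treated three dimensions at the weak coupling $\lambda^2=k_F^{-1}$. There the gas stays in its ground state and only induces a pair potential; see \cite{CMMP} for Bose--Fermi mixtures. Hoang and Pickl \cite{HP} reached $\lambda=1$ in a three-dimensional box. They obtained a polaron Hamiltonian with almost bosonic operators for times of order $k_F^{-1}$, during which the impurity hardly moves.

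We treat three dimensions at $\lambda=1$, in the large-volume limit and for all times of order one. (i) We approximate the wave function in norm by that of a model with true bosons. (ii) We prove that for dressed initial states the limit $k_F\to\infty$ exists, and we construct its Hamiltonian. (iii) We derive the law of linear friction and determine the motion of a tracer particle for the product initial states used in \cite{JMPP,MP}.

Sections \ref{sec:model} and \ref{sec:eff} define the microscopic and the effective models, and Section \ref{sec:results} contains the theorems. They are proved in Section \ref{sec:proofs}, with some one-body estimates deferred to Appendix A.

\subsection{The model}\label{sec:model}

Let $\Lambda=[-L/2,L/2)^3$ with periodic boundary conditions and $\Lambda^*=(2\pi/L)\mathbb Z^3$. For $k_F\ge2$ put
\[
B_F=\{k\in\Lambda^*:|k|\le k_F\},\qquad N=|B_F|,\qquad T_F=(\Lambda^*\setminus B_F)\times B_F .
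\]
There are $n\ge1$ impurities with coordinates $y=(y_1,\dots,y_n)$ and momenta $p=-i\nabla_y$. We write $p_a=-i\partial_a$, $a=1,\dots,3n$, for the components. On $L^2(\Lambda^n)\otimes\bigwedge^NL^2(\Lambda)$ we consider
\begin{equation}
H=p^2+U(y)+\sum_{j=1}^N\big(-\Delta_{x_j}+V_y(x_j)\big),\qquad V_y(x)=\sum_{i=1}^nv_L(x-y_i),
\end{equation}
where $v_L(x)=\sum_{m\in\mathbb Z^3}v(x+Lm)$. We assume the following throughout.
\begin{itemize}
\item[(A$v$)] $v\neq0$ is a real radial Schwartz function that does not depend on $k_F$ or $L$.
\item[(A$U$)] With a fixed real function $U_0\in L^\infty(\R^{3n})$,
\begin{equation}\label{eq:U}
U(y)=U_0(y)+\frac{k_F}{4\pi^2}\sum_{i<j}(v*v)_L(y_i-y_j).
\end{equation}
\end{itemize}
For $n=1$ the sum is empty. For $n\ge2$ it compensates the static induced attraction studied in \cite{MP}, which has size $k_F$ at the present coupling.

Let $\widehat v(q)=\int v(x)e^{-iq\cdot x}\dd x$. In the basis $\varphi_k(x)=L^{-3/2}e^{ik\cdot x}$, $k\in\Lambda^*$, the potential has matrix elements
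\[
V_y(l,k)=L^{-3}\,\widehat v(l-k)f_y(l-k),\qquad f_y(q)=\sum_{i=1}^ne^{-iq\cdot y_i}.
\]
With a constant $\kappa\ge1$, to be fixed in Lemma \ref{lem:ren}, define
\begin{equation}
\eta(\omega)=\frac{\omega}{\omega^2+\kappa^2},\qquad \zeta(\omega)=1-\omega\eta(\omega),\qquad S_y(l,k)=\eta(l^2-k^2)V_y(l,k).
\end{equation}
The operator $S_y$ is anti-self-adjoint, so $D=(e^{S_y})^{\otimes N}$ is a unitary that commutes with $y$.

Let $\Omega_0=\bigwedge_{k\in B_F}\varphi_k$ be the Fermi sea. Let $\xi_0=e^{iP\cdot y}\xi$, where $\xi\in C_c^\infty(\R^{3n})$ is fixed and normalized and $P\in\R^{3n}$ may depend on $k_F$. We study $\Psi(t)=e^{-iHt}\Psi_0$ for two kinds of initial data,
\begin{equation}
\boxed{\quad \Psi_0=\xi_0\otimes\Omega_0\quad\text{(product)},\qquad \Psi_0=D^*(\xi_0\otimes\Omega_0)\quad\text{(dressed)}.\quad}
\end{equation}
In the dressed state the gas is in the Slater determinant $\bigwedge_{k\in B_F}e^{-S_y}\varphi_k$, whose fast modes have already adjusted to the impurities.

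\subsection{Effective models}\label{sec:eff}

On a bosonic Fock space with vacuum $\vac$ and number operator $\N$ we write
\[
\phi(h)=b^*(h)+b(h),\qquad W(h)=e^{b^*(h)-b(h)} .
\]
We also use $\la q\ra=(1+q^2)^{1/2}$.

\paragraph{One boson for each pair.} For a matrix $A(l,k)$ let $A^{+-}$ be its restriction to $T_F$. On $L^2(\Lambda^n)$ tensored with the bosonic Fock space over $\ell^2(T_F)$ define
\begin{equation}
H^B=p^2+U(y)+\Hf+\phi(V_y^{+-}),\qquad \Hf=\sum_{\nu=(l,k)\in T_F}(l^2-k^2)\,b_\nu^*b_\nu ,
\end{equation}
and $D^B=W(S_y^{+-})$. Let $\Phi^B(t)=e^{-iH^Bt}\Phi_0^B$, where $\Phi^B_0=\xi_0\otimes\vac$ for product data and $\Phi_0^B=(D^B)^*(\xi_0\otimes\vac)$ for dressed data.

Put $Q=k_F^{1/25}$. We call pairs $\nu_i=(l_i,k_i)\in T_F$, $i=1,\dots,m$, \emph{separated} if $|l_i-k_i|\le Q$ for all $i$ and $|k_i-k_j|>2Q$ for $i\ne j$. Define
\begin{equation}\label{eq:J}
J\,b^*_{\nu_1}\cdots b^*_{\nu_m}\vac=
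\begin{cases}a^*_{l_1}a_{k_1}\cdots a^*_{l_m}a_{k_m}\Omega_0&\text{if the pairs are separated},\\0&\text{otherwise},\end{cases}
\end{equation}
where $a_k$ annihilates a fermion in the state $\varphi_k$. Separated pairs satisfy $|l_i-k_j|>Q$ for $i\neq j$. Hence the $l_i$ are distinct and the pairs can be recovered from the fermionic state, so $J$ is a partial isometry.

\paragraph{The Ohmic model.} A pair enters $H^B$ only through its momentum $q=l-k$ and its energy $\omega=l^2-k^2$. As $L\to\infty$, the distribution of $(q,\omega)\in\R^3\times(0,\infty)$ under the weights $L^{-6}|\widehat v(l-k)|^2$ tends to $\theta_F\,\dd\mu$ (Lemma \ref{lem:theta}), where
\begin{equation}\label{eq:mu}
\begin{gathered}
\dd\mu=g(q)\,\omega\,\dd q\,\dd\omega,\qquad g(q)=\frac{|\widehat v(q)|^2}{128\pi^5|q|},\\
\theta_F(q,\omega)=\min\Big\{1,\frac1\omega\Big(k_F^2-\frac{(\omega-q^2)^2}{4q^2}\Big)_+\Big\}.
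\end{gathered}
\end{equation}
The measure $\mu$ is Ohmic and does not depend on $k_F$. The Fermi momentum only sets an ultraviolet cutoff at $\omega\approx2k_F|q|$.

We call $\theta$ a \emph{cutoff at scale} $K\ge2$ if it is even in $q$, has total variation at most $10$ in $\omega$ for each $q$, and satisfies $0\le\theta\le\min\{1,3e^{-\omega/(3K\la q\ra^2)}\}$. On $L^2(\R^{3n})$ tensored with the Fock space over $L^2(\mu)$, with $\Hf=\int\dd\mu\,\omega\,b^*_{q,\omega}b_{q,\omega}$, we then define
\begin{equation}
H[\theta]=p^2+U_0(y)+\Hf+\phi(\sqrt\theta f_y)+\int\dd\mu\,\frac{\theta|f_y|^2}{\omega}.
\end{equation}
The last term is the usual Caldeira--Leggett counterterm. By the Kato--Rellich theorem $H[\theta]$ is self-adjoint on the domain of $p^2+\Hf$.

To remove the cutoff we use the Gross transformation $D[\theta]=W(\sqrt\theta\,\eta f_y)$, following Nelson \cite{Nelson}. Put $\alpha_a=i\sqrt\theta\,\eta\,\partial_af_y$, $A_a^+=b^*(\alpha_a)$, $A_a^-=b(\alpha_a)$ and $A_a=A_a^++A_a^-$. Then
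\begin{equation}\label{eq:gross}
D[\theta]\,H[\theta]\,D[\theta]^*=H'[\theta]+\sum_a\|\alpha_a\|^2 ,
\end{equation}
where the last sum does not depend on $y$ and
\begin{align}
H'[\theta]&=\sum_a{:}(p_a+A_a)^2{:}+U_0(y)+\Hf+\phi(\sqrt\theta\,\zeta f_y)+\int\dd\mu\,\frac{\theta\zeta^2|f_y|^2}{\omega},\label{eq:Hprime}\\
{:}(p_a+A_a)^2{:}&=p_a^2+2A_a^+p_a+2p_aA_a^--i(\partial_aA_a^+)+i(\partial_aA_a^-)\notag\\
&\qquad+(A_a^+)^2+(A_a^-)^2+2A_a^+A_a^- .\label{eq:wick}
\end{align}
For $\theta=1$ the norm of $\eta f_y$ diverges logarithmically, so that, unlike in Nelson's model, $D[\theta]$ does not exist. (See \cite{FHV} for wave function renormalization in other particle--field models.) The form \eqref{eq:Hprime} still makes sense.

\begin{lemma}\label{lem:ren}
Fix $\kappa$ large enough, depending on $v$ and $n$. For every measurable $0\le\theta\le1$ the form \eqref{eq:Hprime} defines a self-adjoint operator that is bounded below and has the form domain of $p^2+\Hf$. In particular this defines
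\begin{equation}
\boxed{\quad H_\infty=H'[1].\quad}
\end{equation}
With $\delta[\theta]^2=\int\dd q\,\dd\omega\,g(q)\la q\ra^4(1-\theta)(1+\omega)^{-3/2}$ and a constant $C$ independent of $\theta$, $P$ and $t$,
\begin{equation}\label{eq:ren}
\big\|\big(e^{-iH'[\theta]t}-e^{-iH_\infty t}\big)\,\xi_0\otimes\vac\big\|^2\le C|t|\,(1+|P|^2)\,\delta[\theta].
\end{equation}
\end{lemma}

\subsection{Main results}\label{sec:results}

The constants $C$ below depend only on $v,n,U_0,\xi$ and $\kappa$. Let $E=\sum_{k\in B_F}k^2+n\widehat v(0)NL^{-3}$. The first theorem justifies the replacement of pairs by bosons.

\begin{theorem}\label{thm:norm}
For product data and for dressed data, all $k_F\ge2$ and all $t\ge0$,
\begin{equation}\label{eq:norm}
\boxed{\quad\limsup_{L\to\infty}\big\|\Psi(t)-e^{-iEt}J\Phi^B(t)\big\|\le C\,\frac{(1+|P|)(1+t)^3}{k_F^{1/5}}.\quad}
\end{equation}
\end{theorem}

The second theorem identifies the high-density limit. Let $\varrho[\Psi]$ be the reduced density matrix of the impurities in a state $\Psi$, extended by zero to $L^2(\R^{3n})$, and let $\|\cdot\|_1$ be the trace norm.

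\begin{theorem}\label{thm:limit}
For dressed data, all $k_F\ge2$ and all $t\ge0$,
\begin{equation}
\boxed{\quad\limsup_{L\to\infty}\big\|\varrho[D\Psi(t)]-\varrho\big[e^{-iH_\infty t}\xi_0\otimes\vac\big]\big\|_1\le C\,\frac{(1+|P|)(1+t)^3}{k_F^{1/8}}.\quad}
\end{equation}
\end{theorem}

Since $D$ commutes with $y$, the same bound holds for the $L^1$ distance between the position density of the impurities in $\Psi(t)$ and that of the limit model.

The third theorem shows that the motion is dissipative. The friction rate is
\begin{equation}
\gamma=\frac{2\pi}3\int q^2g(q)\,\dd q=\frac1{48\pi^3}\int_0^\infty r^3\,|\widehat v(r)|^2\,\dd r>0 .
\end{equation}
A classical particle with $\dot y=2p$, $\dot p=-\gamma p$ and initial momentum $P$ is displaced by $c(t)P$, where
\[
c(t)=\frac2\gamma\big(1-e^{-\gamma t}\big).
\]

\begin{theorem}\label{thm:friction}
Let $n=1$, $U_0=0$ and $|P|\le k_F^{1/30}$. Fix $t\ge0$ and a bounded Lipschitz function $F$ on $\R^3$.
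\begin{itemize}
\item[\rm(a)] Take product data. Let $\sigma=(|P|^2+\ln k_F)^{1/2}$, let $G$ be a standard Gaussian vector in $\R^3$, and put
\begin{equation}
\boxed{\quad Y(t)=c(t)\Big(P+\sqrt{\frac{\gamma\ln k_F}{2\pi}}\;G\Big).\quad}
\end{equation}
Then
\[
\lim_{k_F\to\infty}\limsup_{L\to\infty}\big|\la\Psi(t),F(y/\sigma)\Psi(t)\ra-\mathbb E\,F(Y(t)/\sigma)\big|=0 .
\]
\item[\rm(b)] For dressed data with $|P|\to\infty$ the same holds with $\sigma=|P|$ and $Y(t)=c(t)P$. Likewise $(y-c(t)P)/|P|$ tends to zero in probability in the state $e^{-iH_\infty t}\xi_0\otimes\vac$ as $|P|\to\infty$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remarks.} 1.1. For fixed $P$, Theorem \ref{thm:norm} is informative for $t\ll k_F^{1/15}$. We do not expect our exponents to be optimal.\medskip

\noindent 1.2. Theorem \ref{thm:friction}(a) with $P=0$ settles the three-dimensional version of the problem of \cite{JMPP}. The tracer does not move freely. It travels a distance of order $\sqrt{\ln k_F}$ in a random direction, and on this scale its velocity decays like $e^{-\gamma t}$. In particular the unscaled position has no limit law for product data and $t>0$, so the dressing in Theorem \ref{thm:limit} cannot be omitted. A logarithmic cutoff dependence for product data is known in the solvable Caldeira--Leggett model with linear coupling \cite{HA}.\medskip

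\noindent 1.3. In two respects our assumptions are stronger than those of \cite{MP}. We do not allow a Coulomb singularity, for which $\gamma$ would be infinite. For $n\ge2$ we need the counterterm in \eqref{eq:U}. Without it we expect momenta of order $\sqrt{k_F}$, which our estimates do not cover.\medskip

We end this section with an outline of the proofs. Each impurity carries a cloud of order $\ln k_F$ pairs, so we cannot expand around the Fermi sea to a finite order as in \cite{JMPP,MP}. We use three other observations.

First, the scattering of existing particles and holes by the impurities is of order one, but it becomes small after conjugation with $e^{S_y}$. This rests on a cancellation. The operator $S_y$ is essentially a line integral of $V_y$ along the path of a fast fermion, and therefore almost commutes with $V_y$.

Second, the pairs have size of order one in momentum space and are spread over a Fermi surface of area of order $k_F^2$. They are thus separated with high probability, and separated pairs are exactly bosonic. The idea of treating individual pairs as bosons goes back to Sawada \cite{Sawada}, and maps between occupation number bases go back to \cite{MYT}. Rigorous bosonization on a fixed torus, based on approximate commutation relations, was developed in \cite{BNPSS,CHN}.

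Third, a product state has an excess energy of order $k_F$, and we must show that the impurities do not absorb it. An exact identity for the field energy shows that their momenta stay logarithmic in $k_F$.

For Theorem \ref{thm:friction} we split the bath into two parts. The high frequencies act only at time zero, where they produce the random kick. The low frequencies produce the friction.

\section{Proofs}\label{sec:proofs}

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $k_F,L,t,P,y$ and of the cutoff. We write $X\prec Y$ if
\[
\limsup_{L\to\infty}\,\sup_y X\le C(\ln k_F)^C\,Y .
\]
We may assume that $k_F$ is large, and we often drop the index $y$.

\subsection{Second quantization}

\paragraph{Fermions.} Let $\Pi$, $\chi$ and $\chi'$ be the one-body projections onto
\[
|k|\le k_F,\qquad \tfrac12k_F\le|k|\le2k_F,\qquad \tfrac34k_F\le|k|\le\tfrac54k_F,
\]
respectively. On the fermionic space $\N$ denotes the number of holes, and $T=\dd\Gamma(-\Delta)-\sum_{k\in B_F}k^2$. By \eqref{eq:J}, $\N J=J\N$ and $TJ=J\Hf$.

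For $\nu=(l,k)\in T_F$ put $c_\nu^*=a_l^*a_k$, and let $c^*(h)=\sum_\nu h(\nu)c^*_\nu$. For a bounded self-adjoint one-body operator $A$ let $\F(A)=\dd\Gamma(A)-\tr\Pi A$, that is,
\begin{equation}\label{eq:F}
\F(A)=c^*(A^{+-})+c(A^{+-})+\sum_{l,l'\notin B_F}A(l,l')a_l^*a_{l'}-\sum_{k,k'\in B_F}A(k,k')a_{k'}a_k^* .
\end{equation}
On states with $m$ holes, $c(h)$ and $c^*(h)$ are bounded by $\sqrt{m+1}\,\|h\|$. The last two sums are one-body operators for the particles and for the holes. Together they are bounded by $2m\|A\|$. On the range of $J$ they are bounded by $2m\|A\chi'\|$, since there all particles and holes lie within distance $Q$ of the Fermi sphere.

Let $\|A\|_\od$ be the Hilbert--Schmidt norm of $[\Pi,A]$. It equals $\sqrt2\,\|A^{+-}\|_{\ell^2}$ if $A^*=\pm A$. For bounded $A,B$ and anti-self-adjoint $Z$,
\begin{equation}\label{eq:leibniz}
\begin{gathered}
\|AB\|_\od\le\|A\|_\od\|B\|+\|A\|\|B\|_\od,\qquad \|e^Z\|_\od\le\|Z\|_\od,\\
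|\tr\Pi[A,B]|\le\|A\|_\od\|B\|_\od .
\end{gathered}
\end{equation}
The last bound holds because the diagonal blocks cancel in the trace. We call $B$ \emph{small} if
\[
\|B\chi'\|+\|B\|_\od\prec k_F^{-1}.
\]

\paragraph{Bosons.} If $h$ depends on $y$ and $\operatorname{Im}\la h,\partial_ah\ra=0$, then
\begin{equation}\label{eq:weyl}
W(h)\,b(h')\,W(h)^*=b(h')-\la h',h\ra,\qquad W(h)\,p_a\,W(h)^*=p_a+\phi(i\partial_ah).
\end{equation}
The condition always holds below, because $f_y(-q)=\overline{f_y(q)}$. Together with normal ordering, these identities give \eqref{eq:gross}.

For a cutoff $\theta$ let $\Phi(t)=e^{-iH[\theta]t}\Phi_0$, where $\Phi_0=\xi_0\otimes\vac$ (product data) or $\Phi_0=D[\theta]^*(\xi_0\otimes\vac)$ (dressed data). These vectors lie in the domain of $p^2+\Hf$ and of all powers of $\N$. We have $b_{q,\omega}\Phi_0=-\sqrt\theta\,\eta_0f_y(q)\Phi_0$, with $\eta_0=0$ or $\eta_0=\eta$, respectively. Put $u_q(s)=e^{iH[\theta]s}f_y(q)\Phi(s)$. Only $p^2$ fails to commute with $f_y(q)$, so
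\begin{equation}\label{eq:u}
\|u_q(s)\|\le n,\qquad\|u_q'(s)\|\lesssim\la q\ra^2\big(1+\|p\Phi(s)\|\big).
\end{equation}
Duhamel's formula and $[b_{q,\omega},H[\theta]]=\omega b_{q,\omega}+\sqrt\theta f_y(q)$ give the pull-through formula
\begin{equation}\label{eq:pull}
b_{q,\omega}\Phi(t)=-\sqrt\theta\,e^{-i(H[\theta]+\omega)t}\Big(\eta_0u_q(0)+i\int_0^te^{i\omega s}u_q(s)\,\dd s\Big).
\end{equation}
After an integration by parts it reads
\begin{equation}\label{eq:pull2}
\big(\omega b_{q,\omega}+\sqrt\theta f_y(q)\big)\Phi(t)=\sqrt\theta\,e^{-i(H[\theta]+\omega)t}\Big((1-\omega\eta_0)u_q(0)+\int_0^te^{i\omega s}u_q'(s)\,\dd s\Big).
\end{equation}
Both formulas also hold for $H^B$, with $b_\nu$ in place of $b_{q,\omega}$ and $L^{-3}\widehat v(q)$ in place of $\sqrt\theta$.

\subsection{Preliminary bounds}

The first two lemmas are proved in Appendix A.

\begin{lemma}\label{lem:theta}
For $q\ne0$ and bounded measurable $F$,
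\begin{equation}\label{eq:dos}
\int_{|k|\le k_F<|k+q|}\frac{\dd k}{(2\pi)^3}\,F\big((k+q)^2-k^2\big)=\frac1{16\pi^2|q|}\int_0^\infty\omega\,\theta_F(q,\omega)F(\omega)\,\dd\omega .
\end{equation}
The function $\theta_F$ is a cutoff at scale $k_F$, with total variation at most $2$. It equals $1$ for $\omega\le2k_F|q|-q^2$ and $0$ for $\omega\ge2k_F|q|+q^2$. Moreover,
\begin{equation}\label{eq:lindhard}
\Big|\int_0^\infty\theta_F\,\dd\omega-2k_F|q|\Big|\lesssim\frac{|q|^3}{k_F}.
\end{equation}
\end{lemma}

Let $R_y(l,k)=\zeta(l^2-k^2)V_y(l,k)$. For $h\in\ell^2(T_F)$ define
\[
\|h\|_\flat^2=\sum_{|l-k|>Q}|h(l,k)|^2+\sup_{k_0\in B_F}\sum_{|k-k_0|\le2Q}|h(l,k)|^2 ,
\]
where both sums run over $(l,k)\in T_F$.

\begin{lemma}\label{lem:onebody}
\begin{itemize}
\item[\rm(a)] If $A$ is one of $R,S,\partial_aS,\partial_a^2S$, then
\[
\|\chi A\chi\|+\|A\chi'\|\prec k_F^{-1},\qquad\|A\|_\od\prec1,\qquad\|A^{+-}\|_\flat\prec Qk_F^{-1}.
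\]
Also $\|A\|+\|V\|\prec1$ and $\|V\|_\od\prec k_F^{3/2}$.
\item[\rm(b)] A product of a fixed number of the operators in {\rm(a)}, $V$, $\chi$ and $1-\chi$ that contains a factor $1-\chi$ is \emph{negligible}. By this we mean that it satisfies $\|B\chi'\|+\|B\|_\od\prec k_F^{-m}$ for every $m$.
\item[\rm(c)] $\|[S,V]\|_\od\prec k_F^{-1}$.
\end{itemize}
\end{lemma}

Part (c) is the cancellation mentioned in the outline. Without it, \eqref{eq:leibniz} would only give $\|[S,V]\|_\od\prec1$.

\begin{lemma}\label{lem:apriori}
Let $\theta$ be a cutoff at scale $K$, and put $P_*=|P|+(1+t)\ln K$. For product and for dressed data,
\begin{equation}
\sup_{0\le s\le t}\|p\Phi(s)\|\lesssim P_*,\qquad\sup_{0\le s\le t}\|\N^{1/2}\Phi(s)\|\lesssim(1+t)P_*\sqrt{\ln K}.
\end{equation}
The same bounds with $K=k_F$ hold for $\Phi^B$ after taking $\limsup_{L\to\infty}$.
\end{lemma}

\begin{proof}
Complete the square in the modes with $\omega>1$:
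\[
H[\theta]=p^2+U_{\rm eff}(y)+H_{\rm low}+\int_{\omega>1}\frac{\dd\mu}\omega\,\big(\omega b_{q,\omega}+\sqrt\theta f_y\big)^*\big(\omega b_{q,\omega}+\sqrt\theta f_y\big).
\]
Here $|U_{\rm eff}|\lesssim1$, and $H_{\rm low}$ is the part of $\Hf+\phi(\sqrt\theta f_y)$ with $\omega\le1$. By \eqref{eq:pull}, $\|b_{q,\omega}\Phi(s)\|\lesssim\sqrt\theta(1+s)$. So the expectation of $H_{\rm low}$ is at most $C$ at time $0$ and at least $-C(1+s)$ at time $s$.

Insert \eqref{eq:pull2} into the expectation of the last integral and expand the square. The square of the first summand is exactly the value at time zero, and the square of the second is nonnegative. Put $m(t)=1+\sup_{s\le t}\|p\Phi(s)\|$. Conservation of energy and \eqref{eq:u} give
\begin{equation}\label{eq:energy}
m(t)^2\lesssim\|p\Phi_0\|^2+1+t+m(t)\int\dd q\,g(q)\la q\ra^2\int_0^t\dd s\,\Big|\int_1^\infty\theta\,(1-\omega\eta_0)e^{i\omega s}\dd\omega\Big| .
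\end{equation}
The function $\theta(1-\omega\eta_0)$ has bounded variation, so the innermost integral is bounded by $C\min\{K\la q\ra^2,s^{-1}\}$. Hence the last term is at most $Cm(t)(1+t)\ln K$. By \eqref{eq:weyl}, $\|p\Phi_0\|\lesssim|P|+\sqrt{\ln K}$. It follows that $m(t)\lesssim P_*$.

Using \eqref{eq:pull} for $\omega\le1$ and \eqref{eq:pull2} for $\omega>1$, we now get
\[
\|b_{q,\omega}\Phi(s)\|\lesssim\sqrt\theta\,\la q\ra^2(1+t)P_*(1+\omega)^{-1}.
\]
Squaring and integrating proves the bound on $\N$.

For $H^B$ the same computation applies with sums over $q$ and $k$ in place of the integrals. Up to an additive constant,
\[
|U_{\rm eff}(y)|\le\|U_0\|_\infty+\frac{n^2}{L^3}\sum_q|\widehat v(q)|^2\,\Big|\frac1{L^3}\sum_{k:\,(k+q,k)\in T_F}\frac{\mathbf 1(\omega>1)}{\omega}-\frac{k_F}{8\pi^2}\Big| ,
\]
where $\omega=(k+q)^2-k^2$. This sum and the other numerical sums that occur, including the one in \eqref{eq:energy}, do not depend on $y$. They have bounded summands with rapid decay in $q$. By dominated convergence and \eqref{eq:dos} they tend to the corresponding integrals with $\theta=\theta_F$. Lemma \ref{lem:theta} gives $|\int_1^\infty\theta_F\,\dd\omega-2k_F|q||\le1+q^2$, so the limit of the last display is bounded uniformly in $k_F$.
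\end{proof}

\subsection{Proof of Theorem \ref{thm:norm}}\label{sec:proofnorm}

\paragraph{Separated pairs.} We first show that $J$ almost intertwines pair operators and boson operators.

\begin{lemma}\label{lem:J}
For $h\in\ell^2(T_F)$, the operators $c^*(h)J-Jb^*(h)$ and $c(h)J-Jb(h)$ are bounded by $C(m+1)^{3/2}\|h\|_\flat$ on the sector $\N=m$.
\end{lemma}

\begin{proof}
We use the occupation number bases. The holes of a bosonic basis vector are the second components of its pairs. Call $\nu=(l,k)$ \emph{exceptional} for a basis vector if $|l-k|>Q$ or if $k$ lies within distance $2Q$ of one of its holes. In the sector $\N=m$, the sum of $|h(\nu)|^2$ over exceptional $\nu$ is at most $(m+1)\|h\|_\flat^2$.

If $\nu$ is not exceptional for the bosonic basis vector $Z$, then $c_\nu^*JZ=Jb_\nu^*Z$ by \eqref{eq:J}. If $\nu$ is not exceptional for the fermionic basis vector $Y$, then $J^*c_\nu^*Y=b_\nu^*J^*Y$. This is clear if $Y$ is in the range of $J$. Otherwise the right side vanishes, and so does the left. Indeed, suppose $c_\nu^*Y=\pm JZ'\neq0$. Then $l$ is a particle and $k$ is a hole of $Z'$. Since $|l-k|\le Q$, they form one of its pairs, and $Y$ is in the range of $J$ after all.

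Thus only exceptional $\nu$ contribute to $c^*(h)J-Jb^*(h)$ and to $J^*c^*(h)-b^*(h)J^*$. Keep only these $\nu$ in each of the four operators. Every resulting matrix has columns of squared norm at most $2(m+1)\|h\|_\flat^2$. It has at most $(m+1)^2$ nonzero entries in each row, because an entry is determined by the choice of one particle and one hole to be removed. By Cauchy--Schwarz, the squared norm of the matrix is at most the product of these two numbers. Taking the adjoint of the second difference completes the proof.
\end{proof}

Put
\[
M=k_F^{1/2},\qquad J_M=J\min\{1,(2-2\N/M)_+\},\qquad\delta=Qk_F^{-1/4}=k_F^{-21/100}.
\]
The commutator of $\phi(h)$ with this function of $\N$ has norm at most $CM^{-1/2}\|h\|$. For self-adjoint $A$, Lemma \ref{lem:J} and \eqref{eq:F} therefore give
\[
\|\F(A)J_M-J_M\phi(A^{+-})\|\lesssim M^{3/2}\big(\|A^{+-}\|_\flat+\|A\chi'\|\big)+M^{-1/2}\|A\|_\od .
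\]
If $B$ is self-adjoint and small, then \eqref{eq:F} gives $\|\F(B)J_M\|\prec Mk_F^{-1}\le\delta$. By Lemma \ref{lem:onebody}(a) we conclude that
\begin{equation}\label{eq:intertwine}
\|\F(A+B)J_M-J_M\phi(A^{+-})\|\prec\delta\qquad\text{for }A\in\{R,\,iS,\,i\partial_aS,\,i\partial_a^2S\}.
\end{equation}

Let $\widetilde S=\chi S\chi$ and $\widetilde D=e^{\dd\Gamma(\widetilde S)}$. The operators $S$ and $\widetilde S$ have zero diagonal, and their difference is negligible. Duhamel's formula and \eqref{eq:intertwine} with $A=iS$ yield
\begin{equation}\label{eq:DJ}
\|D^{\pm1}J_M-J_M(D^B)^{\pm1}\|+\|\widetilde D^{\pm1}J_M-J_M(D^B)^{\pm1}\|\prec\delta .
\end{equation}

\paragraph{The dressed Hamiltonians.} Put $G_a=i\partial_aS$ and
\[
w(y)=\sum_{(l,k)\in T_F}\big(\eta(1+\zeta)\big)(l^2-k^2)\,|V_y(l,k)|^2 .
\]
By \eqref{eq:weyl},
\begin{equation}\label{eq:HBd}
H_B':=D^BH^B(D^B)^*=\sum_a\big(p_a+\phi(G_a^{+-})\big)^2+U+\Hf+\phi(R^{+-})-w .
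\end{equation}
Define self-adjoint one-body operators $B$ and $\widetilde G_a$ by
\[
e^{\widetilde S}(-\Delta+V)e^{-\widetilde S}=-\Delta+R+B,\qquad\widetilde G_a=-ie^{\widetilde S}\partial_ae^{-\widetilde S}.
\]
Since $R$ and $V$ have the same diagonal,
\begin{equation}\label{eq:HFd}
H_F':=\widetilde D(H-E)\widetilde D^*=\sum_a\big(p_a+\dd\Gamma(\widetilde G_a)\big)^2+U+T+\F(R+B)+\tr\Pi B .
\end{equation}

\begin{lemma}\label{lem:dress}
The operators $B$, $\widetilde G_a-G_a$ and $\partial_a(\widetilde G_a-G_a)$ are small, and
\[
|\tr\Pi B+w|+|\tr\Pi\widetilde G_a|+|\tr\Pi\,\partial_a\widetilde G_a|+\|\widetilde G_a\|\prec k_F^{-1}.
\]
\end{lemma}

\begin{proof}
Put $R'=V+[\widetilde S,-\Delta]=V-\chi(V-R)\chi$. Then $R'-R$ is negligible and has zero diagonal. Taylor's formula gives
\[
B=R'-R+\int_0^1e^{s\widetilde S}C_se^{-s\widetilde S}\dd s,\qquad C_s=[\widetilde S,\,sV+(1-s)R'] .
\]
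We have $\|\widetilde S\|\prec k_F^{-1}$ and $\|\widetilde S\|_\od\prec1$, so $\|C_s\|\prec k_F^{-1}$. Up to negligible terms,
\[
C_s=s[S,V]+(1-s)[\widetilde S,\chi R\chi].
\]
Lemma \ref{lem:onebody}(c) for the first summand and \eqref{eq:leibniz} for the second give $\|C_s\|_\od\prec k_F^{-1}$. By \eqref{eq:leibniz}, both bounds on $C_s$ persist under conjugation with $e^{s'\widetilde S}$ for $0\le s'\le1$. Hence $B$ is small.

The derivative of $\tr\Pi e^{s'\widetilde S}C_se^{-s'\widetilde S}$ with respect to $s'$ is $\tr\Pi[\widetilde S,e^{s'\widetilde S}C_se^{-s'\widetilde S}]$. Its modulus is $\prec k_F^{-1}$ by \eqref{eq:leibniz}. Up to an error of this size, $\tr\Pi B$ is therefore
\[
\int_0^1\tr\Pi C_s\,\dd s=-\operatorname{Re}\big\la\widetilde S^{+-},(V+R')^{+-}\big\ra .
\]
Replacing $\widetilde S$ by $S$ and $R'$ by $R$ changes this by less than any power of $k_F^{-1}$ and gives $-w$.

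Next we use the series
\[
\widetilde G_a=i\sum_{m\ge0}\frac{\operatorname{ad}_{\widetilde S}^m(\partial_a\widetilde S)}{(m+1)!}
\]
and its derivative. The term $m=0$ is $\chi G_a\chi$. It has norm $\prec k_F^{-1}$ and zero diagonal, and it differs from $G_a$ by a negligible operator. The same is true for its derivative. Each of the factors $\widetilde S,\partial_a\widetilde S,\partial_a^2\widetilde S$ satisfies $\|\cdot\|\prec k_F^{-1}$ and $\|\cdot\|_\od\prec1$. By \eqref{eq:leibniz}, the terms with $m\ge1$ sum to an operator with $\|\cdot\|\prec k_F^{-2}$ and $\|\cdot\|_\od\prec k_F^{-1}$, and the terms with $m\ge2$ contribute $\prec k_F^{-1}$ to the traces. Finally,
\[
\tr\Pi[\widetilde S,\partial_a\widetilde S]=-2i\operatorname{Im}\la\widetilde S^{+-},\partial_a\widetilde S^{+-}\ra=0
\]
for all $y$, by the symmetry $(l,k)\mapsto(-l,-k)$. So the term $m=1$ contributes to neither trace.
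\end{proof}

\paragraph{Comparison of the dynamics.} Let $Y_a=\dd\Gamma(\widetilde G_a)J_M-J_M\phi(G_a^{+-})$. By \eqref{eq:intertwine} and Lemma \ref{lem:dress}, $\|Y_a\|+\|\partial_aY_a\|\prec\delta$. From \eqref{eq:HBd} and \eqref{eq:HFd} we obtain
\begin{align*}
H_F'J_M-J_MH_B'&=\sum_a\Big(2Y_ap_a-i(\partial_aY_a)+\dd\Gamma(\widetilde G_a)Y_a+Y_a\phi(G_a^{+-})\Big)\\
&\quad+\F(R+B)J_M-J_M\phi(R^{+-})+(\tr\Pi B+w)J_M .
\end{align*}
The second line has norm $\prec\delta$. The operator $Y_a$ changes $\N$ by at most one and maps into $\{\N\le M+1\}$. On that subspace $\|\dd\Gamma(\widetilde G_a)(\N+1)^{-1/2}\|\prec1$ by \eqref{eq:F}. Hence
\[
\|(H_F'J_M-J_MH_B')\Phi\|\le\delta'\big(\|p\Phi\|+\|(\N+1)^{1/2}\Phi\|\big)
\]
for all $\Phi$ in the domain of $H_B'$, with a number $\delta'\prec\delta$.

We apply this to $\Phi=D^B\Phi^B(s)$ with $s\le t$. By \eqref{eq:weyl} and Lemmas \ref{lem:onebody} and \ref{lem:apriori}, the last parenthesis is $\prec(1+|P|)(1+t)^2$. Duhamel's formula gives
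\[
\big\|e^{-iH_F't}J_MD^B\Phi^B_0-J_MD^B\Phi^B(t)\big\|\prec\delta\,(1+|P|)(1+t)^3 .
\]
Using \eqref{eq:DJ} twice, we get the same bound for $e^{-i(H-E)t}J_M\Phi_0^B-J_M\Phi^B(t)$. For product data $J_M\Phi_0^B=\Psi_0$, and for dressed data $\|J_M\Phi_0^B-\Psi_0\|\prec\delta$ by \eqref{eq:DJ}. Finally, $\|(J-J_M)\Phi\|\lesssim M^{-1/2}\|\N^{1/2}\Phi\|$ and $M^{-1/2}\le\delta$. Since $21/100>1/5$, the logarithms can be absorbed, and \eqref{eq:norm} follows. \qed\medskip

By \eqref{eq:DJ}, the bound \eqref{eq:norm} also holds for $D\Psi(t)-e^{-iEt}JD^B\Phi^B(t)$.

\subsection{Proof of Theorem \ref{thm:limit}}

\begin{lemma}\label{lem:TD}
Let $\Phi(t)=e^{-iH[\theta_F]t}\Phi_0$, with data of the same kind as $\Psi_0$. Then
\[
\limsup_{L\to\infty}\Big(\big\|\varrho[\Psi(t)]-\varrho[\Phi(t)]\big\|_1+\big\|\varrho[D\Psi(t)]-\varrho[D[\theta_F]\Phi(t)]\big\|_1\Big)\lesssim\frac{(1+|P|)(1+t)^3}{k_F^{1/5}}.
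\]
\end{lemma}

\begin{proof}
Let $\Psi,\Phi$ be unit vectors with $\|\Psi-J\Phi\|\le\varepsilon$. The projection $J^*J$ acts only on the bosons, so $\varrho[\Phi]=\varrho[J\Phi]+\varrho[(1-J^*J)\Phi]$. The last operator has trace $1-\|J\Phi\|^2\le2\varepsilon$. Thus $\|\varrho[\Psi]-\varrho[\Phi]\|_1\le4\varepsilon$. By Section \ref{sec:proofnorm} we may replace $\Psi(t)$ by $\Phi^B(t)$ and $D\Psi(t)$ by $D^B\Phi^B(t)$.

Now let $L\to\infty$ at fixed $k_F$. Embed $L^2(\Lambda^n)$ in $L^2(\R^{3n})$, and embed $\ell^2(T_F)$ isometrically in $L^2(\R^6)$ as functions that are constant on lattice cells. Then $V_y^{+-}$ converges in $L^2$, locally uniformly in $y$, to the restriction $h_y$ of $(2\pi)^{-3}\widehat v(l-k)f_y(l-k)$ to $\mathcal T=\{|k|<k_F<|l|\}$. Let
\[
\widetilde H=p^2+U_0+\frac{k_F}{4\pi^2}\sum_{i<j}(v*v)(y_i-y_j)+\dd\Gamma(l^2-k^2)+\phi(h_y),
\]
with one-boson space $L^2(\mathcal T)$. A core for $\widetilde H$ is spanned by the products of a function in $C_c^\infty(\R^{3n})$ and a vector $b^*(h_1)\cdots b^*(h_m)\vac$ with $h_j\in C_c(\mathcal T)$. For $\Phi$ in this core, sampling the $h_j$ on the lattice gives vectors $\Phi_L\to\Phi$ with $H^B\Phi_L\to\widetilde H\Phi$. This implies strong convergence of the resolvents, and hence of the unitary groups by the Trotter--Kato theorem. The Weyl operators $D^B$ also converge strongly, since $S_y^{+-}\to\eta(l^2-k^2)h_y$. So $\Phi^B(t)$ and $D^B\Phi^B(t)$ converge in norm to the corresponding vectors for $\widetilde H$.

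The functions in $L^2(\mathcal T)$ of the form $(2\pi)^{-3}\widehat v(l-k)F(l-k,l^2-k^2)$ form a closed subspace that contains $h_y$ and reduces $l^2-k^2$. By \eqref{eq:dos}, sending such a function to $\sqrt{\theta_F}F$ is an isometry into $L^2(\mu)$. In both models the modes outside this subspace or its image stay in the vacuum. Under this identification $\widetilde H$ and $H[\theta_F]$ differ by a function of $y$. By \eqref{eq:lindhard},
\[
\int\dd\mu\,\frac{\theta_F|f_y|^2}\omega=\frac{k_F}{8\pi^2}\sum_{i,j=1}^n(v*v)(y_i-y_j)+O(k_F^{-1})
\]
uniformly in $y$. The difference is therefore a constant plus $O(k_F^{-1})$, and it changes the reduced density matrices by $O(t/k_F)$.
\end{proof}

For dressed data, \eqref{eq:gross} shows that $D[\theta_F]\Phi(t)$ equals $e^{-iH'[\theta_F]t}\xi_0\otimes\vac$ up to a phase. If $|q|\le k_F$, then $1-\theta_F$ vanishes for $\omega\le k_F|q|$. Since $g$ decays rapidly and $|q|^{-1/2}g$ is locally integrable, $\delta[\theta_F]\lesssim k_F^{-1/4}$. Theorem \ref{thm:limit} now follows from Lemma \ref{lem:TD} and \eqref{eq:ren}. \qed

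\subsection{Proof of Theorem \ref{thm:friction}}

In this section $n=1$ and $U_0=0$. Thus $f_y(q)=e^{-iq\cdot y}$, and the counterterm in $H[\theta]$ is a constant. Implicit constants may now depend on the fixed time $t$ and on $\varepsilon$. We first prove the friction law for an exponential cutoff.

\begin{lemma}\label{lem:drag}
Let $\theta=e^{-\omega/K}$ with $K\ge2$, and let $|P|\le\sqrt K$. For product and for dressed data and every $\varepsilon>0$,
\[
\|(y-c(t)P)\Phi(t)\|\lesssim K^\varepsilon(1+|P|)^{1/2}.
\]
\end{lemma}

\begin{proof}
In this proof $H=H[\theta]$, $D=D[\theta]$, $0\le s\le t$ and $P_*=|P|+\ln K$. By Lemma \ref{lem:apriori}, $\|p\Phi(s)\|\lesssim P_*$.\medskip

\noindent\emph{Step 1: Bounds for the field at the impurity.} By a \emph{local field} we mean an operator $\phi(h)$ with
\[
h(q,\omega)=m(q)\psi(\omega)\sqrt\theta\,e^{-iq\cdot y},\qquad\psi\in\{\eta,\zeta\},\qquad|m(q)|\le C\la q\ra^C.
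\]
We claim that local fields $\phi_1,\dots,\phi_j$ satisfy, with constants depending on $j$,
\begin{equation}\label{eq:local}
\|\phi_1\cdots\phi_j\Phi(s)\|\lesssim(\ln K)^j,\qquad\|\phi_1p\,\Phi(s)\|\lesssim K^\varepsilon P_* .
\end{equation}

Commute the operators in $b_{q_1,\omega_1}\cdots b_{q_j,\omega_j}\Phi(s)$ through the time evolution as in \eqref{eq:pull}. This gives $2^j$ terms. In each of them the $i$-th operator contributes either the factor $-\sqrt\theta\,\eta_0e^{-i\omega_is}$ or the integration $-i\sqrt\theta\int_0^s\dd\tau_i\,e^{-i\omega_i\tau_i}$. The remaining vector is obtained from $\Phi_0$ by the time evolution, interrupted by the unitaries $e^{-iq_i\cdot y}$. It has norm one and does not depend on the $\omega_i$. We may therefore integrate over the $\omega_i$ first, using
\[
\int_0^\infty\omega\psi\,\eta\,\theta\,\dd\omega\lesssim\ln K,\qquad\Big|\int_0^\infty\omega\psi\,\theta\,e^{-i\omega\tau}\dd\omega\Big|\lesssim\min\{K,\tau^{-1}\}.
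\]
This gives $\|b(h_1)\cdots b(h_j)\Phi(s)\|\lesssim(\ln K)^j$. Since $\|h_i\|^2\lesssim\ln K$, normal ordering in $\|\phi_1\cdots\phi_j\Phi(s)\|^2$ proves the first bound in \eqref{eq:local}.

For the second bound we start from the crude estimate
\[
\|p^2\Phi(s)\|\le\|(p^2+\Hf)\Phi_0\|+2\sup_{s'\le t}\|\phi(\sqrt\theta f_y)\Phi(s')\|\lesssim K^2 ,
\]
which follows from energy conservation, $\|\sqrt\theta f_y\|\lesssim K$ and Lemma \ref{lem:apriori}. As $i[p_a,\phi_1]$ is a local field,
\[
\|\phi_1^jp_a\Phi\|^2=\la p_a^2\Phi,\phi_1^{2j}\Phi\ra+\la p_a\Phi,[\phi_1^{2j},p_a]\Phi\ra\lesssim K^2(\ln K)^{2j}.
\]
H\"older's inequality for the spectral measure of $\phi_1$ gives
\[
\|\phi_1p_a\Phi\|\le\|p_a\Phi\|^{1-1/j}\|\phi_1^jp_a\Phi\|^{1/j}\lesssim P_*K^{1/j}\ln K .
\]
It remains to choose $j>1/\varepsilon$.\medskip

\noindent\emph{Step 2: Free motion for short times.} Let $E_q=2q\cdot p-q^2$, so that $e^{iq\cdot y}He^{-iq\cdot y}=H-E_q$. We claim that for $0\le\tau\le s$,
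\begin{equation}\label{eq:free}
\big\|e^{-i(H-E_q)\tau}\Phi(s-\tau)-e^{iE_q\tau}\Phi(s)\big\|\lesssim\la q\ra\min\big\{1,K^\varepsilon(\tau+P_*\tau^2)\big\}.
\end{equation}
Put $\Phi'=D\Phi$ and $H'=DHD^*$, and let $A(y)$ be the vector with components $A_a$. Up to a constant, $H'=(p+A(y))^2+\Hf+\phi(\sqrt\theta\,\zeta f_y)$. Also $DE_qD^*=E_q+2q\cdot A(y)$.

Let $H'_z$ be $H'$ with $y$ replaced by $y+z$. Then $\nabla_zH_z'$ is a sum of terms $\phi_1p_a$, $\phi_1\phi_2$ and $\phi_1$ with local fields $\phi_i$. By \eqref{eq:weyl}, $D^*\phi_iD=\phi_i+O(\ln K)$ and $D^*pD=p-A(y)$. Step 1 gives, uniformly in $z$,
\[
\|A(y+z)\Phi'(s)\|\lesssim K^\varepsilon,\qquad\|(\nabla_zH_z')\Phi'(s)\|\lesssim K^\varepsilon P_* .
\]
For $0\le r\le\tau$ consider the two vectors
\[
e^{-i(H'-E_q-2q\cdot A)(\tau-r)}e^{iE_qr}\Phi'(s-\tau+r),\qquad e^{i(E_q+2q\cdot A)(\tau-r)}e^{iE_qr}\Phi'(s).
\]
They coincide at $r=\tau$, and their distance at $r=0$ is the left side of \eqref{eq:free}. Since $e^{-iE_qr}ye^{iE_qr}=y-2rq$, their derivatives with respect to $r$ have the norms
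\[
\big\|\big(H'_{-2rq}-H'-2q\cdot A(y-2rq)\big)\Phi'(s-\tau+r)\big\|,\qquad\|2q\cdot A(y-2rq)\Phi'(s)\| .
\]
Both are at most $C|q|K^\varepsilon(1+P_*r)$. This proves \eqref{eq:free}.\medskip

\noindent\emph{Step 3: Momentum balance.} Let
\[
P_s=e^{-\gamma s}P,\qquad X(s)=\|(p-P_s)\Phi(s)\|,\qquad d_q=q^2-2q\cdot(p-P_s).
\]
Computing the commutator of $(p-P_s)^2$ with $H$, we find
\begin{equation}\label{eq:balance}
\frac{\dd}{\dd s}X^2=2\gamma\la\Phi,P_s\cdot(p-P_s)\Phi\ra+2\operatorname{Re}\int\dd\mu\;i\sqrt\theta\,\la d_q\Phi,e^{iq\cdot y}b_{q,\omega}\Phi\ra .
\end{equation}
Note that $\|d_q\Phi\|\lesssim\la q\ra^2(1+X)$. Insert \eqref{eq:pull} and integrate over $\omega$. The term with $\eta_0$ is at most $C(1+X)\min\{K,s^{-1}\}$. The other term is
\begin{equation}\label{eq:memory}
2\operatorname{Re}\int\dd q\,g(q)\int_0^s\frac{\dd\tau}{(K^{-1}+i\tau)^2}\,\big\la d_q\Phi(s),e^{-i(H-E_q)\tau}\Phi(s-\tau)\big\ra .
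\end{equation}
We replace the last vector by $e^{iE_q\tau}\Phi(s)$. Splitting the integral at $\tau=P_*^{-1/2}$ and using \eqref{eq:free}, we see that the error is at most $C(1+X)K^{2\varepsilon}P_*^{1/2}$. We then extend the integral to $\tau\in(0,\infty)$, with error at most $C(1+X)\min\{K,s^{-1}\}$.

By Fourier inversion, for real $u$,
\[
2\operatorname{Re}\int_0^\infty\frac{e^{iu\tau}\,\dd\tau}{(K^{-1}+i\tau)^2}=2\pi\beta(u),\qquad\beta(u)=u_+e^{-u/K}.
\]
So \eqref{eq:memory} has become the expectation of $2\pi\int g(q)\,d_q\,\beta(E_q)\,\dd q$, which is a function of $p$. The function $\beta$ is $1$-Lipschitz, and $0\le\beta(E_q)\le2|q||p|$. Since $g$ is radial,
\[
2\pi\int g(q)\,q\,\beta(2q\cdot p)\,\dd q=\gamma_K(p)\,p,\qquad0\le\gamma_K\le\gamma,\qquad\gamma-\gamma_K(p)\lesssim|p|/K .
\]
That function of $p$ therefore equals $-2\gamma_K\,p\cdot(p-P_s)+O(|p-P_s|+|p|)$. We add the first term of \eqref{eq:balance} and use
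\[
2\gamma P_s\cdot(p-P_s)-2\gamma_K\,p\cdot(p-P_s)\le2(\gamma-\gamma_K)P_s\cdot(p-P_s)\lesssim K^{-1}|P|\,|p|\,|p-P_s| .
\]
Because $|P|P_*\lesssim K$, we arrive at
\[
\frac{\dd}{\dd s}X^2\lesssim(1+X)\big(K^{2\varepsilon}P_*^{1/2}+\min\{K,s^{-1}\}\big)+P_* .
\]
Divide by $(X^2+P_*)^{1/2}$ and integrate. As $X(0)\lesssim\sqrt{\ln K}$, this gives $X(s)\lesssim K^{3\varepsilon}(1+|P|)^{1/2}$. Finally $i[H,y]=2p$ and $c(t)P=2\int_0^tP_s\,\dd s$, so
\[
\|(y-c(t)P)\Phi(t)\|\le\|y\xi\|+2\int_0^tX(s)\,\dd s .
\]
Since $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\paragraph{Proof of part (b).} Let $K=|P|^{10}$ and $\theta=e^{-\omega/K}$. Then $\delta[\theta]\lesssim K^{-1/4}$. By \eqref{eq:ren}, the evolutions of $\xi_0\otimes\vac$ under $H_\infty$ and under $H'[\theta]$ differ by $O(|P|^{-1/4})$ in norm. By \eqref{eq:gross}, the second has the position distribution of $\Phi(t)$ with dressed data. Lemma \ref{lem:drag} with $\varepsilon=1/40$ bounds $\|(y-c(t)P)\Phi(t)\|$ by $C|P|^{3/4}$. This proves the claim for $H_\infty$. Theorem \ref{thm:limit} transfers it to $\Psi(t)$, since $|P|k_F^{-1/8}\to0$.

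\paragraph{Proof of part (a).} By Lemma \ref{lem:TD} it suffices to consider $H[\theta_F]$ with product data. Put
\[
\ell=|P|+\ln k_F,\qquad K=\ell^5,\qquad\theta_1=e^{-\omega/K},\qquad\theta_2=\theta_F(1-\theta_1).
\]
Then $K\lesssim k_F^{1/6}$ and $K\lesssim\sigma^{10}$, and $\theta=\theta_1+\theta_2$ is a cutoff at scale $k_F$. For $|q|\le k_F$ we have $1-\theta_F\le\omega/(k_F|q|)$. Hence
\[
\|\sqrt\theta-\sqrt{\theta_F}\|_{L^2(\mu)}^2\le\int\dd\mu\,(1-\theta_F)\theta_1\lesssim K^3k_F^{-1}\lesssim k_F^{-1/2}.
\]
By Duhamel's formula and Lemma \ref{lem:apriori}, replacing $\theta_F$ by $\theta$ changes the state by $O(k_F^{-1/4}\ell\sqrt{\ln k_F})=o(1)$, up to a phase.

We realize $H[\theta]$ with two independent fields $b_1,b_2$ and form factors $\sqrt{\theta_1}f_y$, $\sqrt{\theta_2}f_y$. This does not change the reduced dynamics, because only the combination $\sqrt{\theta_1}b_1+\sqrt{\theta_2}b_2$ is coupled. Let $\Phi(s)$ be the state in this realization.\medskip

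\noindent\emph{The second field decouples.} Let $W_2$ be the Weyl operator of the second field with argument $\sqrt{\theta_2}f_y/\omega$. In this part of the proof $A_a^\pm$ are the operators of the second field with form factor $\alpha_a=q_a\sqrt{\theta_2}f_y/\omega$. Both functions have squared norm at most $C\ln k_F$. By \eqref{eq:weyl}, conjugation with $W_2$ turns the Hamiltonian, up to a constant, into
\[
H_1+\sum_a\big({:}(p_a+A_a)^2{:}-p_a^2\big),\qquad H_1=H[\theta_1]+H_{{\rm f},2},
\]
where $H_{{\rm f},2}$ is the free energy operator of the second field. We absorb the constant in the phase of $\Phi$, and we compare
\[
\Phi'(s)=W_2\Phi(s)\qquad\text{with}\qquad\Theta(s)=e^{-iH_1s}W_2\Phi_0 .
\]

Let $k_q(\tau)=\int_0^\infty\theta_2\,\omega^{-1}e^{-i\omega\tau}\dd\omega$. Since $\theta_2/\omega\le\min\{K^{-1},\omega^{-1}\}$, Plancherel's theorem gives $\|k_q\|_{L^2(\R)}\lesssim K^{-1/2}$. We have $b_2\Phi'=W_2(b_2+\sqrt{\theta_2}f_y/\omega)\Phi$. So \eqref{eq:pull2} for the second field, \eqref{eq:u} and Lemma \ref{lem:apriori} yield
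\[
\|A_a^-\Phi'(s)\|+\|(\partial_aA_a^-)\Phi'(s)\|\lesssim z(s):=\int\dd q\,g(q)\la q\ra^4\Big(|k_q(s)|+\ell\int_0^s|k_q(\tau)|\,\dd\tau\Big).
\]
The same bound holds for $\Theta(s)$, because
\[
b_{2,q,\omega}\Theta(s)=\sqrt{\theta_2}\,\omega^{-1}e^{-i(H_1+\omega)s}f_y(q)\Theta(0).
\]
Moreover $\|z\|_{L^2(0,t)}\lesssim K^{-1/2}\ell$.

By \eqref{eq:weyl} and Lemma \ref{lem:apriori}, $\|p\Phi'\|\lesssim\ell+z$. We show in the next step that $\|p\Theta\|\lesssim\ell$. Also $\|A_a^+\psi\|\le\|\alpha_a\|+\|A_a^-\psi\|$ for every unit vector $\psi$. In each term of \eqref{eq:wick} other than $p_a^2$, an annihilation operator acts directly on $\Phi'$ or, after taking adjoints, on $\Theta$. Therefore
\[
|1-\la\Theta(t),\Phi'(t)\ra|\lesssim\int_0^tz(s)\big(\ell+z(s)\big)\dd s\lesssim K^{-1/2}\ell^2=\ell^{-1/2}\to0 .
\]
Since $W_2$ commutes with $y$, it remains to find the position distribution in $\Theta(t)$.\medskip

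\noindent\emph{The second field produces a random kick.} Put $m(q)=\int_0^\infty\theta_2\,\omega^{-1}\dd\omega$. Tracing out the second field in $\Theta(0)$ multiplies the kernel $\xi_0(y)\overline{\xi_0(y')}$ by the overlap of two coherent states, which is
\[
\exp\Big(-\int g(q)m(q)\big(1-\cos(q\cdot(y-y'))\big)\dd q\Big)=\mathbb E\,e^{i\Xi\cdot(y-y')} .
\]
Here $\Xi$ is a compound Poisson vector with jump measure $g(q)m(q)\,\dd q$. The second field is not coupled in $H_1$. Hence $\varrho[\Theta(s)]$ is the average over $\Xi$ of the reduced density matrices for $H[\theta_1]$ with product data and initial momentum $P+\Xi$.

Lemma \ref{lem:theta} gives $0\le m(q)\le\ln k_F+2\ln\la q\ra+C$, and $m(q)\ge\ln(k_F|q|/K)$ for $|q|\le k_F$. Thus $\mathbb E|P+\Xi|^2\lesssim\sigma^2$. Together with Lemma \ref{lem:apriori} this gives the bound $\|p\Theta\|\lesssim\ell$ used above. We also obtain
\begin{equation}\label{eq:m}
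\int g(q)\,q^2\,|m(q)-\ln k_F|\,\dd q\lesssim\ln K=o(\sigma^2).
\end{equation}

The event $|P+\Xi|>\sqrt K$ has probability $O(\sigma^2/K)=o(1)$. On its complement we apply Lemma \ref{lem:drag} with $\varepsilon=1/40$. Its bound has mean at most $C\sigma^{3/4}=o(\sigma)$. Therefore
\[
\la\Theta(t),F(y/\sigma)\Theta(t)\ra=\mathbb E\,F\big(c(t)(P+\Xi)/\sigma\big)+o(1).
\]
By \eqref{eq:m}, a Taylor expansion of the cosine, and $\frac13\int q^2g\,\dd q=\gamma/(2\pi)$,
\[
\mathbb E\,e^{ix\cdot\Xi/\sigma}=\exp\Big(-\frac{\gamma\ln k_F}{4\pi\sigma^2}\,x^2\Big)+o(1)\qquad\text{for every }x\in\R^3 .
\]
Every sequence $k_F\to\infty$ has a subsequence along which $P/\sigma$ and $\sigma^{-2}\ln k_F$ converge. Along it, L\'evy's continuity theorem allows us to replace $\Xi$ by $\sqrt{\gamma\ln k_F/(2\pi)}\,G$. This proves (a). \qed

\subsection{Proof of Lemma \ref{lem:ren}}

The argument is an adaptation of Nelson's \cite{Nelson}. Put $\|h\|_\sharp^2=\int\dd\mu\,|h|^2\big(\omega^{-1}+(\kappa\omega)^{-1/2}\big)$. With a universal constant $C$,
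\begin{equation}\label{eq:nelson}
\|b(h)\Phi\|\le\|\omega^{-1/2}h\|\,\|\Hf^{1/2}\Phi\|,\qquad|\la\Phi,b(h)b(h')\Phi\ra|\le C\|h\|_\sharp\|h'\|_\sharp\,\la\Phi,(\Hf+\kappa)\Phi\ra .
\end{equation}
The first bound is Cauchy--Schwarz. For the second, split $h$ and $h'$ at $\omega=\kappa$. If one of them, say $h$, is supported in $\omega\le\kappa$, then $\|h\|^2\le\kappa\|h\|_\sharp^2$. So $\|b^*(h)\Phi\|\le\|h\|_\sharp\|(\Hf+\kappa)^{1/2}\Phi\|$, and the bound follows. If both are supported in $\omega>\kappa$, let $\N_>\le\Hf/\kappa$ count the bosons in that region. Cauchy--Schwarz and the inequality $\sum_{i\ne j}\sqrt{\omega_i\omega_j}\le(m-1)\sum_i\omega_i$ for $m$ such bosons give
\[
\|(\N_>+1)^{-1/2}b(h)b(h')\Phi\|\le\|\omega^{-1/4}h\|\,\|\omega^{-1/4}h'\|\,\|\Hf^{1/2}\Phi\| .
\]
Multiplying by $\|(\N_>+1)^{1/2}\Phi\|\le\kappa^{-1/2}\|(\Hf+\kappa)^{1/2}\Phi\|$ completes the proof of \eqref{eq:nelson}.

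Rescaling $\omega$ by $\kappa$ shows that $\|\alpha_a\|_\sharp^2+\|\partial_a\alpha_a\|_\sharp^2\le C\kappa^{-1}$, with $C$ independent of $\kappa$, $\theta$ and $y$. Let $H_0=p^2+\Hf$. By \eqref{eq:nelson}, the terms in \eqref{eq:wick} other than $p_a^2$ are bounded as forms by $C\kappa^{-1/2}(H_0+\kappa)$. The field term in \eqref{eq:Hprime} is infinitesimally form bounded and the last term is bounded, because $\int\dd\mu\,\zeta^2/\omega<\infty$. For large $\kappa$ we thus have
\[
\pm(H'[\theta]-H_0)\le\tfrac12H_0+C
\]
uniformly in $\theta$. The KLMN theorem defines $H'[\theta]$ with the stated properties.

To estimate $H'[\theta]-H_\infty$ we apply the same bounds with one form factor containing $1-\sqrt\theta$ in place of $\sqrt\theta$. We use $(1-\sqrt\theta)^2\le1-\theta$ and $(1+\sqrt\omega)\eta^2+\zeta^2\lesssim(1+\omega)^{-3/2}$. After polarization,
\[
|\la\Phi_1,(H'[\theta]-H_\infty)\Phi_2\ra|\lesssim\delta[\theta]\,\|(H_0+1)^{1/2}\Phi_1\|\,\|(H_0+1)^{1/2}\Phi_2\| .
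\]
Let $\Phi_1(t)$ and $\Phi_2(t)$ be the two evolutions in \eqref{eq:ren}. The left side is then $|\frac{\dd}{\dd t}\la\Phi_1,\Phi_2\ra|$. By conservation of energy, the right side is at most $C\delta[\theta](1+|P|^2)$. Since $\|\Phi_1-\Phi_2\|^2=2-2\operatorname{Re}\la\Phi_1,\Phi_2\ra$, this proves \eqref{eq:ren}. \qed

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent\textbf{Proof of Lemma \ref{lem:theta}.} The condition $2k\cdot q+q^2=\omega$ fixes the component $k_\parallel=(\omega-q^2)/(2|q|)$ of $k$ along $q$, with Jacobian $(2|q|)^{-1}$. The orthogonal component ranges over
\[
k_F^2-k_\parallel^2-\omega<k_\perp^2\le k_F^2-k_\parallel^2 ,
\]
a set of area $\pi\omega\theta_F$. This proves \eqref{eq:dos}. The stated regions where $\theta_F$ is $0$ or $1$ follow from \eqref{eq:mu}. The function
\[
\frac{k_F^2-k_\parallel^2}\omega=\frac{k_F^2-q^2/4}\omega+\frac12-\frac\omega{4q^2}
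\]
of $\omega$ is decreasing if $|q|\le2k_F$ and concave otherwise. So $\theta_F$ has total variation at most $2$, and it is a cutoff at scale $k_F$.

For $|q|\ge k_F$, \eqref{eq:lindhard} follows from the bound on the support. For $|q|\le k_F$ and $\omega=2k_F|q|+x$ with $|x|\le q^2$,
\[
\theta_F=\frac{q^2-x}{2q^2}\Big(1-\frac{x+q^2}{2\omega}\Big).
\]
The integral of this over $x$ is $q^2+O(|q|^3/k_F)$. Adding $2k_F|q|-q^2$ gives \eqref{eq:lindhard}. \qed\medskip

\noindent\textbf{Proof of Lemma \ref{lem:onebody}(b).} For every $m$, the operators $A$ in (a) and $V$ satisfy
\begin{equation}\label{eq:band}
|V(l,k)|+(1+|l^2-k^2|)\,|A(l,k)|\le C_mL^{-3}\la l-k\ra^{-m}.
\end{equation}
A matrix element of the product is a sum over chains of momenta from $k$ to $l$. Each chain visits a point at distance at least $k_F/2$ from the Fermi sphere. If $k$ is in the range of $\chi'$, or if $k$ and $l$ lie on different sides of the sphere, then some step of the chain has length at least $ck_F$. By \eqref{eq:band} the matrix element is then at most $C_mk_F^{-m}L^{-3}\la l-k\ra^{-m}$ for every $m$. The Schur test and $L^{-3}|B_F|\lesssim k_F^3$ give the claim.\medskip

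\noindent\textbf{Proof of Lemma \ref{lem:onebody}(a).} The bounds on $\|A\|$, $\|V\|$ and $\|V\|_\od$ follow in the same way from \eqref{eq:band}. For the others we use that, uniformly in the radius $\rho$ and in $z$,
\begin{equation}\label{eq:sphere}
\int_{|x|=\rho}\la x-z\ra^{-4}\,\dd S(x)\lesssim1 .
\end{equation}
Let $|k|\ge k_F/2$ and $F\ge0$. Integrating over spheres gives
\begin{equation}\label{eq:shell}
\int\la l-k\ra^{-4}F(l^2-k^2)\,\dd l\lesssim k_F^{-1}\int_\R F(\omega)\,\dd\omega .
\end{equation}
Here we use \eqref{eq:sphere} for $|l|\ge|k|/2$, and $\la l-k\ra^{-4}\lesssim|k|^{-4}$ otherwise.

Apply \eqref{eq:shell} to $F=(1+|\omega|)^{-1}\mathbf 1(|\omega|\le k_F)$, and bound $(1+|\omega|)^{-1}$ by $k_F^{-1}$ elsewhere. The Riemann sums converge uniformly for $k$ in compact sets. So the Schur test gives $\|\chi A\chi\|\prec k_F^{-1}$, and then (b) gives $\|A\chi'\|\prec k_F^{-1}$.

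By \eqref{eq:dos} and \eqref{eq:band},
\[
\limsup_{L\to\infty}\,\sup_y\|A\|_\od^2\lesssim\int\frac{\dd q}{|q|\la q\ra^{4}}\int_0^\infty\frac{\omega\,\theta_F}{(1+\omega)^2}\,\dd\omega\lesssim\ln k_F .
\]
In $\|A^{+-}\|_\flat^2$, the terms with $|l-k|>Q$ are smaller than any power of $k_F^{-1}$. In the other terms $|k|\ge k_F/2$, and the Riemann sums converge uniformly in $k_0$. We use \eqref{eq:shell} with $F=(1+\omega)^{-2}\mathbf 1(\omega\ge k_F^2-k^2)$ and obtain the bound
\[
\frac C{k_F}\int_{|k-k_0|\le2Q,\ k_F/2\le|k|\le k_F}\frac{\dd k}{1+k_F^2-k^2}\lesssim\frac{Q^2\ln k_F}{k_F^2}.
\]

\noindent\textbf{Proof of Lemma \ref{lem:onebody}(c).} The Fourier representation of $\eta$ gives
\[
S=\frac1{2i}\int_\R\operatorname{sgn}(\tau)e^{-\kappa|\tau|}\,e^{-i\tau\Delta}Ve^{i\tau\Delta}\,\dd\tau .
\]
Let $V^{(i)}=v_L(\cdot-y_i)$ and $r=l-k$, and let $z\in\Lambda$ equal $y_i-y_j$ modulo $L\mathbb Z^3$. In both terms of the commutator we denote by $q$ the momentum transferred by $V^{(i)}$. Then
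\begin{gather*}
\big[e^{-i\tau\Delta}V^{(i)}e^{i\tau\Delta},V^{(j)}\big](l,k)=\frac{e^{-ir\cdot y_j}}{L^6}\sum_{q\in\Lambda^*}e^{iq\cdot(2\tau k-z)}u_{r,\tau}(q),\\
u_{r,\tau}(q)=\widehat v(q)\,\widehat v(r-q)\big(e^{i\tau(2r\cdot q-q^2)}-e^{i\tau q^2}\big).
\end{gather*}
The function $u_{r,\tau}$ does not depend on $k$ and vanishes at $\tau=0$. Its derivatives up to order four have $L^1$ norm at most $C_m|\tau|\la\tau\ra^4\la r\ra^{-m}$. By Poisson summation the matrix element is bounded by
\[
C_mL^{-3}|\tau|\la\tau\ra^4\la r\ra^{-m}\sum_{j'\in\mathbb Z^3}\la2\tau k-z+Lj'\ra^{-4}.
\]
For $k\in B_F$, the terms with $j'\ne0$ sum to $O(\la\tau k_F\ra^4L^{-4})$ and do not contribute as $L\to\infty$. After integration over $\tau$, the term $j'=0$ is at most $C_mL^{-3}\la r\ra^{-m}\psi_z(k)$, where
\[
\psi_z(k)=\int_\R e^{-\kappa|\tau|/2}\,|\tau|\,\la2\tau k-z\ra^{-4}\,\dd\tau .
\]
This function is bounded and Lipschitz in $k$, uniformly in $z$. So the Riemann sums converge uniformly in $z$, and
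\begin{equation}\label{eq:comm}
\limsup_{L\to\infty}\,\sup_y\|[S,V]\|_\od^2\lesssim\sup_z\int\dd r\,\la r\ra^{-2m}\int_{k_F-|r|\le|k|\le k_F}\psi_z(k)^2\,\dd k .
\end{equation}
On the sphere $|k|=\rho$ we have $\la2\tau k-z\ra\ge\la2|\tau|\rho-|z|\ra$. Rescaling and \eqref{eq:sphere} give
\[
\int_{|k|=\rho}\la2\tau k-z\ra^{-8}\,\dd S(k)\lesssim\tau^{-2}\,\big\la2|\tau|\rho-|z|\big\ra^{-4}.
\]
By Minkowski's inequality, the $L^2$ norm of $\psi_z$ on that sphere is therefore at most
\[
C\int_\R\big\la2|\tau|\rho-|z|\big\ra^{-2}\dd\tau\lesssim\rho^{-1}.
\]
Hence the inner integral in \eqref{eq:comm} is at most $C|r|k_F^{-2}$ for $|r|\le k_F/2$. For all $r$ it is at most $Ck_F^3$. For large $m$, the right side of \eqref{eq:comm} is thus bounded by $Ck_F^{-2}$. \qed

\end{document}
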